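# Profile Maximum Likelihood Is Optimal at Every Accuracy for Entropy and Distance to Uniformity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acharya, Das, Orlitsky and Suresh proved that the profile maximum likelihood (PML) plug-in estimator is sample-optimal for entropy, distance to uniformity, support size and support coverage when the accuracy satisfies $\varepsilon\gg n^{-1/4}$. They conjectured that no restriction on $\varepsilon$ is needed. The support size case has since been settled. For the other three properties the best known range is $\varepsilon\gg n^{-1/3}$, which is the limit of the general competitive analysis.

We prove the conjecture for entropy and for distance to uniformity. For support coverage we prove it outside a polylogarithmic window of accuracies, and inside that window we lose a polylogarithmic factor. The proofs rest on a local analysis of PML, in which the error on a range of multiplicities depends only on the length of that range.

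## 1 Introduction

### 1.1 Property estimation

Let $\Delta$ be the set of discrete distributions and $\Delta_k$ the set of distributions on $[k]$. We observe $n$ independent samples from an unknown $p$ and wish to estimate a property that does not depend on the labels of the symbols. The *profile* $\varphi$ of the sample is the multiset of its multiplicities. The PML distribution [OSVZ04] maximizes the probability of $\varphi$, and the PML plug-in estimator evaluates the property at this distribution.

Acharya, Das, Orlitsky and Suresh [ADOS17] showed that, at twice the error, this estimator fails at most $e^{3\sqrt n}$ times as often as the best estimator. They deduced sample optimality for four properties when $\varepsilon\gg n^{-1/4}$, and conjectured it for all $\varepsilon$. In such ranges, $\gg$ allows a factor $n^{c}$ for an arbitrarily small $c>0$.

### 1.2 Prior results

Han and Shiragur [HS21] sharpened the competitive analysis and reached $\varepsilon\gg n^{-1/3}$. Han [Han21] showed that their analysis is essentially tight: below $n^{-1/3}$, PML is suboptimal for some $1$-Lipschitz property. The conjecture is therefore false for that class as a whole. Han left the analysis of specific properties as an open question. For the four original properties, the following is known.

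**Support size.** PML is optimal for every $\varepsilon$, by Charikar, Shiragur and Sidford [CSS19]. We do not treat this property again.

**Support coverage.** For $S_m(p)=\sum_i(1-(1-p_i)^m)$, estimating $S_m(p)/m$ takes $\Theta(\frac m{\log m}\log\frac1\varepsilon)$ samples when $\varepsilon\ge m^{-0.1}$ ([OSW16]; see [ADOS17, Table 1]).

**Entropy.** For $H(p)=\sum_ip_i\log(1/p_i)$ over $\Delta_k$, the sample complexity is $\Theta(\frac k{\varepsilon\log k}+\frac{\log^2k}{\varepsilon^2})$ [JVHW15, WY16].

**Distance to uniformity.** For $\|p-u\|_1$, with $u$ uniform on $[k]$, at least $\Omega(\frac k{\varepsilon^2\log k})$ samples are needed for all small $\varepsilon$ [CJKL22]. Specialized estimators with this complexity appear in [VV11, JHW18].

To our knowledge, optimality of PML for the last three properties was known only for $\varepsilon\gg n^{-1/3}$. Likelihood methods that go further modify the estimator to suit the property. These include pseudo PML [CSS19], truncated PML [HO19], and localized mixture maximum likelihood [MY25].

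### 1.3 New results

**Theorem 1 (Informal).** *The unmodified PML plug-in estimator is sample-optimal for entropy and distance to uniformity at every accuracy. For support coverage it is optimal unless $\varepsilon$ is within a polylogarithmic factor of $m^{-1/2}$, and it is always optimal up to a polylogarithmic factor.*

| Property | [ADOS17] | Best earlier range | This paper |
|---|---|---|---|
| Entropy | $\varepsilon\gg n^{-1/4}$ | $\varepsilon\gg n^{-1/3}$ [HS21] | all $\varepsilon$ |
| Distance to $u$ | $\varepsilon\gg n^{-1/4}$ | $\varepsilon\gg n^{-1/3}$ [HS21] | all $\varepsilon$ |
| Support coverage | $\varepsilon\gg n^{-1/4}$ | $\varepsilon\gg n^{-1/3}$ [HS21] | all $\varepsilon$ outside $m^{-1/2}(\log m)^{\pm O(1)}$ |

*Table 1: Accuracies at which PML is proved optimal up to universal constants.*

Two ingredients may be useful elsewhere.

- On every window of multiplicities, PML approximately maximizes a Poisson mixture likelihood. The loss is the length of the window on the square-root scale, times a power of $\log k$ (Lemma 5).
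- On that window, PML matches the expected profile of $p$ with a squared Hellinger error of the same order, whatever $p$ looks like elsewhere (Theorem 3).

Section 2 states the results and Section 3 sets up PML. Section 4 outlines the argument. Section 5 proves the local guarantees and Section 6 applies them. The calculations for the individual properties are in the appendices.

## 2 Formal definitions and results

Logarithms are natural. The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ hide universal constants.

For $b\ge0$, a *$b$-PML over $\mathcal P$* assigns to each profile $\varphi$ a distribution $q\in\mathcal P$ with
$$q(\varphi)\ge e^{-b}\sup_{p'\in\mathcal P}p'(\varphi).$$
This is the $e^{-b}$-approximate PML of [ADOS17]. Exact PML is the case $b=0$.

**Theorem 2.** *Let $k\ge2$, $n\ge1$, $b\le k^{0.9}$, and let $q$ be a $b$-PML over $\Delta_k$. For every $p\in\Delta_k$:*

**Entropy**
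$$\mathbb E|H(q)-H(p)|\lesssim\frac k{n\log k}+\log k\,\sqrt{\frac{1+b}n}.$$

**Distance to uniformity**
$$\mathbb E\big|\|q-u\|_1-\|p-u\|_1\big|\lesssim\sqrt{\frac k{n\log k}}.$$

*Now let $n\ge2$, $b\le n^{0.9}$, and let $q$ be a $b$-PML over $\Delta$. For every $p\in\Delta$:*

**Support coverage**
$$\frac{\mathbb E|S_m(q)-S_m(p)|}m\lesssim\begin{cases}n^{-0.02\,n/m},&m\ge n/2,\\[1mm] \sqrt{\frac{1+b}n}\,\Big(1+\big(\frac mn\big)^{1/4}\log^{30}n\Big),&m\le n/2.\end{cases}$$

Let $C^{q}(\varepsilon)$ be the least $n$ for which the plug-in estimator has error below $\varepsilon$ with probability at least $2/3$, for every $p$ in the class. Let $C^*(\varepsilon)$ be the same quantity for the best estimator.

**Corollary 1.** *Let $b\le1$ and $0<\varepsilon\le\varepsilon_0$, where $\varepsilon_0$ is a universal constant.*

1. *For entropy and distance to uniformity, $C^q(\varepsilon)\asymp C^*(\varepsilon)$ for all $k\ge2$.*
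2. *For normalized support coverage with $m\ge3$, $C^q(\varepsilon)\asymp C^*(\varepsilon)$ unless $\log^{-60}m<\varepsilon\sqrt m<\log^{60}m$. In that window, $C^q(\varepsilon)\lesssim C^*(\varepsilon)\log^{120}m$.*

We have not optimized the exponents. The proof of Theorem 2 is self-contained. Corollary 1 also uses the lower bounds quoted in Section 1.2.

## 3 PML: Profile maximum likelihood

### 3.1 Preliminaries

Until Appendix A, $p\in\Delta_k$ and $q$ is a $b$-PML over $\Delta_k$, with $b\ge 0$ arbitrary. Let $N_i$ be the multiplicity of symbol $i$, and let $\varphi(x)=|\{i:N_i=x\}|$ for $x=0,1,2,\dots$. Put $\mu_i=np_i$ and $\lambda_i=nq_i$.

Write $P_\lambda(x)=e^{-\lambda}\lambda^x/x!$ and $d(x,\lambda)=x\log(x/\lambda)-x+\lambda$. We use the standard facts
$$P_\lambda(x)=P_x(x)e^{-d(x,\lambda)},\qquad P_x(x)\asymp(x+1)^{-1/2},\qquad(\sqrt x-\sqrt\lambda)^2\le d(x,\lambda)\le\frac{(x-\lambda)^2}\lambda.\tag{1}$$

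For a finite signed measure $\nu$ on $[0,\infty)$, let $f_\nu(x)=\int P_\lambda(x)\,d\nu(\lambda)$. Let $G_p$ have a unit atom at each $\mu_i$, and let $G_q$ have a unit atom at each $\lambda_i$. Put
$$f_p=f_{G_p},\qquad f_q=f_{G_q},\qquad h=f_p-f_q.$$

For $\lambda'\in[0,\infty)^k$ with sum $s>0$, the permanent of $(P_{\lambda'_i}(N_j))_{i,j}$ is a product of three factors: a number depending only on $\varphi$, the number $e^{-s}s^n$, and the probability of $\varphi$ under $\lambda'/s$. The second factor is largest at $s=n$. The permanent is also linear in each row. So, with $A=(P_{\lambda_i}(N_j))_{i,j}$, any probability measures $\nu_1,\dots,\nu_k$ satisfy
$$\operatorname{per}\big(f_{\nu_i}(N_j)\big)_{i,j}\le e^b\operatorname{per}A.\tag{2}$$

Fix the sample and draw a permutation $\sigma$ with probability $\prod_iA_{i\sigma(i)}/\operatorname{per}A$. We write $\langle\cdot\rangle$ for expectation over $\sigma$, and set
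$$Y_i=N_{\sigma(i)},\qquad\bar y_i=\langle Y_i\rangle,\qquad d_i=d(Y_i,\lambda_i).$$
Since $Y$ is a rearrangement of $N$, we have $\sum_ig(Y_i)=\sum_x\varphi(x)g(x)$ for every function $g$.

### 3.2 First consequences of optimality

For $b=0$, the first inequality below gives $\lambda_i=\bar y_i$. This is the fixed-point equation of the EM algorithm for PML [OSSVZ04].

**Lemma 1.** *We have $\sum_id(\bar y_i,\lambda_i)\le b$ and $\sum_i\langle(d_i-2\log k)_+\rangle\le b+2$. Consequently,*
$$\sum_i|\bar y_i-\lambda_i|\le\sqrt{2nb},\qquad\sum_i\big\langle d_i\mathbf 1\{d_i>4\log k\}\big\rangle\le2(b+2).$$

*Proof.* By (2) and Jensen's inequality,
$$\sum_i\Big\langle\log\frac{f_{\nu_i}(Y_i)}{P_{\lambda_i}(Y_i)}\Big\rangle\le b.$$
Taking $\nu_i$ to be the point mass at $\bar y_i$ gives the first claim.

For the second, let $\nu_i$ put mass $1-1/k$ at $\lambda_i$ and mass $k^{-2}$ at each of $N_1,\dots,N_k$. By (1), the $i$th logarithm is at least
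$$\max\{\log(1-1/k),\ d_i-2\log k\}\ge\log(1-1/k)+(d_i-2\log k)_+,$$
and $k\log(1-1/k)\ge-2$. The two consequences follow from Pinsker's inequality and from $d\le2(d-2\log k)$ for $d>4\log k$. ∎

**Lemma 2.** *Suppose $|\Psi'|\le K_1$ and $\Psi'$ is $K_2$-Lipschitz on $[0,n]$. Then*
$$\mathbb E\Big|\sum_i\Psi(\lambda_i)-\sum_i\Psi(\mu_i)\Big|\lesssim K_1\sqrt{n(1+b)}+K_2\,n\log k.$$

*Proof.* We compare both sums with $\sum_i\Psi(N_i)=\sum_i\langle\Psi(Y_i)\rangle$.

Expand $\Psi(Y_i)$ about $\lambda_i$. The linear terms total at most $K_1\sqrt{2nb}$. Each remainder is at most $\min\{K_2(Y_i-\lambda_i)^2,\,2K_1|Y_i-\lambda_i|\}$ in absolute value, and $(Y_i-\lambda_i)^2\le2d_i(Y_i+\lambda_i)$. Hence the terms with $d_i\le4\log k$ total $O(K_2n\log k)$. By Cauchy–Schwarz and Lemma 1, the other terms total $O(K_1\sqrt{n(1+b)})$.

Now expand $\Psi(N_i)$ about $\mu_i$. The linear part is a sum of $n$ independent centered variables of variance at most $K_1^2$. The remainders have total expected size at most $K_2n$. ∎

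Call $i$ *light* if $p_i\le1/2$. At most one symbol is not light.

**Lemma 3.** *Let $X_i\sim\mathrm{Poi}(\mu_i)$ be independent. For any functions $g_i$ with $\operatorname{Var}g_i(X_i)<\infty$,*
$$\mathbb E\Big(\sum_{i\text{ light}}\big(g_i(N_i)-\mathbb Eg_i(X_i)\big)\Big)^2\lesssim\sum_i\operatorname{Var}g_i(X_i).$$

*Proof.* Split the light symbols into three groups, each of mass at most $1/2$. Consider a group of mass $\alpha$ and a vector of its counts with sum $s$. The ratio of the multinomial probability of this vector to its Poisson probability is $P_{n(1-\alpha)}(n-s)/P_n(n)=O(1)$. Apply this bound to each group. ∎

## 4 Proof outline

A competitive argument pays for all the ways in which PML can overfit the profile. Our three properties are difficult only on a short range of multiplicities, and Lemma 1 handles what lies outside it. We therefore want to pay only for that range. This takes three steps.

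First, we replace the rows of $A$ belonging to a window by copies of one mixture. Inequality (2) then shows that PML almost maximizes a mixture likelihood on the window. To bound the permanent of the removed rows we use the random-ordering argument of Radhakrishnan [Rad97], in the weighted form of Anari and Rezaei [AR19]. Global comparisons of a related kind appear in [ACSS21, HN24].

Second, we move $G_q$ halfway towards $G_p$, as in the analysis of maximum likelihood over convex classes [vdG00], but only under a smooth cutoff. This bounds the error inside a window by the error in a layer around it. Iterating over nested windows removes the boundary term, in the manner of Widman's hole-filling argument [Wid71].

Third, we pass from expected profiles to properties. For entropy and coverage we use the three-lines theorem, which Polyanskiy and Wu [PW19] applied to unseen species. For distance to uniformity we use Fourier smoothing on the square-root scale. Local polynomial approximation on this scale also underlies [HJW18, HS21].

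## 5 Local guarantees for maximum likelihood

In this section $k\ge k_0$, a large universal constant. Put $L=\lceil\log^2k\rceil$ and $D=L^5$. The letter $\delta$ denotes a quantity $O(e^{-cL})$, with $c>0$ universal, and may change from line to line. In particular, $k^{O(1)}\delta$ is again of the form $\delta$. For an interval $J$, let $J^r$ be its $r$-neighborhood in $\mathbb R$.

### 5.1 Cells

Partition the nonnegative integers into *cells*. Each $x<L^8$ forms a singleton cell. The remaining integers are split into consecutive *long cells*
$$I=\{x_I,\dots,x_I+\ell_I\},\qquad\ell_I=\lfloor\sqrt{x_I}/L\rfloor\ge L^3.$$
For every cell, $x_I$ denotes its least element. For $x\in I$ define
$$w(x)=P_{x_I}(x)\asymp(x+1)^{-1/2},\qquad F(x)=f_p(x)+f_q(x)+w(x).$$
Then $\sum_{x\in I}w(x)\le1$, and $P_\lambda\lesssim w$ for all $\lambda$.

Say that $x$ is *near* $\lambda$ if $|\sqrt x-\sqrt\lambda|\le\sqrt L$, and *far* from $\lambda$ otherwise. By (1), the Chernoff bound and Lemma 1,
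$$\begin{gathered}P_\lambda(x)\le\delta w(x)\ \text{ for $x$ far from }\lambda,\qquad\sum_{x\text{ far from }\lambda}P_\lambda(x)\le\delta,\\ \sum_i\big\langle(1+d_i)\mathbf 1\{Y_i\text{ far from }\lambda_i\}\big\rangle\lesssim1+b.\end{gathered}\tag{3}$$

The next lemma is proved in Appendix C.

**Lemma 4.** *Let $I$ be a long cell, let $\nu$ be a signed measure of total variation at most $2k$, and put $u_\nu=f_\nu/w$.*

*(a) On $I$, $u_\nu$ is within $\delta$ of a polynomial of degree at most $2L$.*

*(b) If $\lambda$ is near a point of $I$, then $P_\lambda/w$ varies on $I$ by a factor of at most $e$. If $\nu\ge0$, then $1+u_\nu$ varies on $I$ by a factor $O(1)$, and its reciprocal is within $\delta$ of a polynomial of degree at most $2L^2$.*

*(c) $\max_Iu_\nu^2\lesssim\frac{L^2}{|I|}\sum_{x\in I}u_\nu(x)^2+\delta$.*

*(d) Every interval $J$ has a cutoff $\chi:[0,\infty)\to[0,1]$, independent of $I$ and $\nu$, such that $\chi(\lambda)=1$ for $\sqrt\lambda\in J^D$, $\chi(\lambda)=0$ for $\sqrt\lambda\notin J^{3D}$, and*
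$$\max_I|u_{\chi\nu}|\lesssim\max_I|u_\nu|+\delta.$$

### 5.2 The local theorem

Call an entire function $\psi$ *admissible* if it is real and convex on $[0,\infty)$ and $|\psi''(z)|\le\min\{1,1/\operatorname{Re}z\}$ for $\operatorname{Re}z>0$. With $X\sim\mathrm{Poi}(\lambda)$, put
$$r(x,\lambda)=\psi(x)-\psi(\lambda)-\psi'(\lambda)(x-\lambda),\qquad\rho(\lambda)=\mathbb E\,r(X,\lambda).$$
Comparing second derivatives gives $0\le r\le d$ and $r\le(x-\lambda)^2/\max\{1,\lambda\}$. Hence $\rho\le1$ and $\mathbb E\,r(X,\lambda)^2\le4\min\{1,\lambda\}$. By (3) and Cauchy–Schwarz,
$$\sum_i\big\langle r(Y_i,\lambda_i)\mathbf 1\{Y_i\text{ far from }\lambda_i\}\big\rangle\lesssim1+b,\qquad\mathbb E\,r(X,\lambda)\mathbf 1\{X\text{ far from }\lambda\}\le\delta.\tag{4}$$

For a cutoff $\chi$, write $h_\chi=f_{\chi(G_p-G_q)}$.

**Theorem 3.** *For every bounded interval $J\subset[0,\infty)$ there is a random variable $\Gamma\ge1+b$ with*
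$$\mathbb E\Gamma\lesssim b+L^{12}(1+|J|)$$
*such that the following hold for every sample.*

*(a) $\displaystyle\sum_{x:\sqrt x\in J}h(x)^2/F(x)\lesssim\Gamma$.*

*(b) There is a function $\chi:[0,\infty)\to[0,1]$, equal to $1$ whenever $\sqrt\lambda\in J$, with $\|h_\chi\|_1\lesssim L(\Gamma+\sqrt{k\Gamma})$.*

*(c) For every admissible $\psi$ and every $S\subseteq\{i:\sqrt{\lambda_i}\in J\}$,*
$$\Big|\sum_{i\in S}\big(\langle r(Y_i,\lambda_i)\rangle-\rho(\lambda_i)\big)\Big|\lesssim L^2\Gamma+L\Big(\Gamma\sum_i\rho(\lambda_i)\Big)^{1/2}.$$

We first define the windows and the variable $\Gamma$.

**Windows.** Let $j_*=L^3$. If $J^{5D(j_*+2)}$ meets $[0,L^4]$, replace $J$ by the convex hull of $J\cup[0,L^4]$. This adds $O(L^8)$ to its length and only strengthens (a)–(c). Put
$$J_j=J^{5Dj},\qquad\mathcal C_j=\{I:\sqrt{x_I}\in J_j\},\qquad\mathcal C=\mathcal C_{j_*+2},\qquad R=\{i:\sqrt{\lambda_i}\in J_{j_*+1}\}.$$
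All cells in $\mathcal C\setminus\mathcal C_0$ are long. In terms of the original interval, the number of cells is $|\mathcal C|\lesssim L^9(1+|J|)$. We write $x\in\mathcal C_j$ when the cell of $x$ belongs to $\mathcal C_j$.

Let $G_R$ be the part of $G_q$ indexed by $R$, and put $f_R=f_{G_R}$. Let $G_0$ have a unit atom at $x_I$ for each $I\in\mathcal C$. Then
$$f_{G_0}\ge w\ \text{ on }\mathcal C,\qquad0\le f_q-f_R\le\delta w\ \text{ on }\mathcal C_{j_*}.\tag{5}$$

**Sampling noise.** Let $\mathcal V$ be the space of functions that vanish off $\mathcal C$ and are polynomials of degree at most $L^3$ on each cell. Choose a basis $(e_s)$ of $\mathcal V$ that is orthonormal for the weight $f_p+w$. Define
$$Z(x)=\sum_{i\text{ light}}\big(\mathbf 1\{N_i=x\}-P_{\mu_i}(x)\big),\qquad\Gamma=1+b+L|\mathcal C|+\sum_s\Big(\sum_xZ(x)e_s(x)\Big)^2.$$
By Lemma 3, each square has expectation $O(1)$. This gives the bound on $\mathbb E\Gamma$.

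Call $g$ *regular* if $|g|\le2$, $g$ vanishes off $\mathcal C$, and $g$ is uniformly within $\delta$ of an element of $\mathcal V$. Every regular $g$, even one depending on the sample, satisfies
$$\Big|\sum_x(\varphi-f_p)g\Big|\lesssim\Gamma+\Big(\Gamma\sum_xFg^2\Big)^{1/2}.\tag{6}$$
Indeed, a symbol that is not light contributes at most $4$. Replacing $g$ by its approximant changes $\sum Zg$ by at most $2k\delta$. Now apply Cauchy–Schwarz in $\mathcal V$, noting that $\sum_{x\in\mathcal C}F\delta^2\lesssim\Gamma$.

### 5.3 Replacing a window by a mixture

**Lemma 5.** *Let $\nu$ be a positive measure of mass $0<|\nu|<\infty$. For $i\in R$, let $a_i$ be a function with $|a_i|\le1$. Put $B_i=P_{\lambda_i}e^{a_i}$ and $B=\sum_{i\in R}B_i$. Then*
$$\sum_{i\in R}\Big\langle a_i(Y_i)+\log\frac{f_\nu(Y_i)}{B(Y_i)}\Big\rangle\le|\nu|-|R|+O(\Gamma).$$

*Proof.* Form $A'$ from $A$ by replacing each row in $R$ with $(f_\nu(N_j)/|\nu|)_j$. Let $T=\sigma(R)$. Expanding the permanent along the rows in $R$ and using (2) gives
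$$\Big\langle\frac{\operatorname{per}A'_{R,T}}{\operatorname{per}A_{R,T}}\Big\rangle\le\frac{\operatorname{per}A'}{\operatorname{per}A}\le e^b.$$
Also,
$$\operatorname{per}A'_{R,T}=\frac{|R|!}{|\nu|^{|R|}}\prod_{i\in R}f_\nu(Y_i)\ge e^{-|\nu|}\prod_{i\in R}f_\nu(Y_i).$$
By Jensen's inequality,
$$\sum_{i\in R}\langle\log f_\nu(Y_i)\rangle\le b+|\nu|+\langle\log\operatorname{per}A_{R,T}\rangle.\tag{7}$$

To bound the last term, fix $T$ and give its columns independent uniform times $U_j\in[0,1]$. In decreasing order of time, let each column $j$ choose an unused row $i\in R$ with probability proportional to $B_i(N_j)$. The procedure stops if all available weights are zero. A bijection $\sigma:R\to T$ of positive weight is produced with probability
$$\pi_U(\sigma)=\prod_{i\in R}\frac{B_i(Y_i)}{\sum_{i'\in R:\,U_{\sigma(i')}\le U_{\sigma(i)}}B_{i'}(Y_i)}.$$
Given $T$, the restriction of our random permutation to $R$ has law $\prod_{i\in R}P_{\lambda_i}(Y_i)/\operatorname{per}A_{R,T}$. Nonnegativity of relative entropy therefore gives
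$$\log\operatorname{per}A_{R,T}\le\Big\langle\log\frac{\prod_{i\in R}P_{\lambda_i}(Y_i)}{\pi_U(\sigma)}\ \Big|\ T\Big\rangle.$$

Average over the times. Given $\sigma$ and $U_{\sigma(i)}=v$, the $i$th denominator of $\pi_U(\sigma)$ has mean at most $B_i(Y_i)+vB(Y_i)$. Put $\alpha_i=B_i/B$ and
$$\eta(\alpha)=1+\int_0^1\log(\alpha+v)\,dv=(1+\alpha)\log(1+\alpha)-\alpha\log\alpha.$$
Jensen's inequality yields
$$\langle\log\operatorname{per}A_{R,T}\rangle\le\sum_{i\in R}\big\langle-a_i(Y_i)+\log B(Y_i)-1+\eta(\alpha_i(Y_i))\big\rangle.\tag{8}$$

It remains to bound the terms involving $\eta$. On $[0,1]$ we have $\eta(\alpha)\le\min\{2,\,L\alpha+1/k\}$. By (3), the terms with $Y_i$ far from $\lambda_i$ contribute $O(1+b)$. In all other terms, $Y_i\in\mathcal C$.

Fix $I\in\mathcal C$, and let $R_I$ consist of those $i\in R$ for which $\lambda_i$ is near a point of $I$. If $I$ is long, Lemma 4(b) gives
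$$\max_I\alpha_i\lesssim P_{\lambda_i}(x_I)\Big/\sum_{i'\in R_I}P_{\lambda_{i'}}(x_I)\qquad(i\in R_I).$$
Thus $\sum_{i\in R_I}\max_I\alpha_i\lesssim1$. For a singleton cell this bound is immediate. Hence $\sum_{i\in R}\langle\eta(\alpha_i(Y_i))\rangle\lesssim1+b+L|\mathcal C|\le\Gamma$. Combining (7) and (8) finishes the proof. ∎

### 5.4 Proof of Theorem 3

Put $E_j=\sum_{x\in\mathcal C_j}h^2/F$, so that $E_j\le\|h\|_1\le2k$. Since $F=2f_q+h+w$, at every point
$$F\le3(f_q+w)\qquad\text{or}\qquad F\le3|h|.\tag{9}$$

**Part (a).** Fix $0\le j<j_*$, and let $\chi$ be the cutoff of $J_j$. Define
$$F_\chi=f_q+\tfrac12h_\chi+w,\qquad g=\frac{h_\chi}{2F_\chi}\,\mathbf 1_{\mathcal C_{j+1}}.$$
Since $h_\chi\ge-f_q$, we have $F_\chi\ge f_q/2+w$ and $|g|\le1$. The measure $G_q+\frac12\chi(G_p-G_q)$ is positive, so Lemma 4(a,b) shows that $g$ is regular.

Apply Lemma 5 with $a_i=0$, so that $B=f_R$, and with
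$$\nu=G_R+\tfrac12\chi(G_p-G_q)+G_0\ \ge\ \tfrac12G_R.$$
For each $i\in[k]$ we compare $g(Y_i)$ with $\log(f_\nu/f_R)(Y_i)$, reading the logarithm as $0$ when $i\notin R$. There are three cases.

- Suppose $Y_i$ is near $\lambda_i$ and $Y_i\in\mathcal C_{j+1}$. Then $i\in R$. By (5) and $\log z\ge1-1/z$, at the point $Y_i$ we have
$$\log\frac{f_\nu}{f_R}\ge\log\frac{f_R+h_\chi/2+w}{f_R+w}\ge\frac{h_\chi/2}{f_R+h_\chi/2+w}\ge g-\delta.$$
- Suppose $Y_i$ is near $\lambda_i$ and $Y_i\notin\mathcal C_{j+1}$. Then $g(Y_i)=0$. If $i\in R$, then $Y_i\in\mathcal C$ and $|h_\chi|\le\delta w$ at $Y_i$, so the logarithm is nonnegative.
- Suppose $Y_i$ is far from $\lambda_i$. Then the logarithm is at least $-\log2\ge g(Y_i)-2$. By (3), the expected number of such $i$ is $O(1+b)$.

The left side in Lemma 5 is therefore at least $\sum\varphi g-O(\Gamma)$. By (3),
$$|\nu|-|R|=\tfrac12\sum_xh_\chi+|\mathcal C|=\sum_xF_\chi g+O(\Gamma).$$
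So $\sum(\varphi-F_\chi)g\le O(\Gamma)$. Now use (6), the identity $f_p-F_\chi=h-h_\chi/2-w$, and $\sum_{\mathcal C}w\le\Gamma$. This gives
$$\sum_x\big(h-\tfrac12h_\chi\big)g\lesssim\Gamma+\Big(\Gamma\sum_xFg^2\Big)^{1/2}.\tag{10}$$

On $\mathcal C_j$ we have $|h_\chi-h|\le\delta w$ and $F/2\le F_\chi\le2F$. Hence, on $\mathcal C_j$,
$$\big(h-\tfrac12h_\chi\big)g=\frac{h^2-(h_\chi-h)^2}{4F_\chi}\ge\frac{h^2}{8F}-\delta w,\qquad Fg^2\lesssim\frac{h^2}F+\delta w.$$

Next take a cell $I\in\mathcal C_{j+1}\setminus\mathcal C_j$, and put $M_I=\max_I(|h|/w)+\delta$. Lemma 4(d) gives $|h_\chi|\lesssim M_Iw$ on $I$. In the first case of (9) we have $F\le6F_\chi$. In the second case, $|g|\le1\le3|h|/F$. So in both cases $|g|\lesssim M_Iw/F$. The functions $w$ and $F$ vary on $I$ by bounded factors, so Lemma 4(c) gives
$$\sum_I\Big(\big|(h-\tfrac12h_\chi)g\big|+Fg^2+\frac{h_\chi^2}F\Big)\lesssim\sum_I\frac{M_I^2w^2}F\lesssim L^2\sum_I\frac{h^2}F+\delta.\tag{11}$$

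Insert these estimates in (10), and absorb the square root by the AM–GM inequality. For a universal $C\ge1$ we obtain
$$E_j\le CL^2(E_{j+1}-E_j)+C\Gamma\qquad(0\le j<j_*).$$
Suppose that $E_1>2C\Gamma$. Then $E_{j+1}\ge(1+\frac1{2CL^2})E_j$ for $1\le j<L^3$. This gives $E_{j_*}\ge e^{cL}>2k$, a contradiction. Hence $E_1\lesssim\Gamma$, which proves (a).

**Part (b).** Take the cutoff for $j=0$. The bound $|h_\chi-h|\le\delta w$ on $\mathcal C_0$, together with (11), gives $\sum_{\mathcal C_1}h_\chi^2/F\lesssim L^2\Gamma$. Also $\sum_{\mathcal C_1}F\lesssim k+\Gamma$, and $\sum_{x\notin\mathcal C_1}|h_\chi|\le\delta$ by (3). Apply Cauchy–Schwarz.

**Part (c).** For $i\in S$, let $r_i$ equal $r(\cdot,\lambda_i)$ on every cell containing a point near $\lambda_i$, and let it vanish elsewhere. For $i\notin S$ put $r_i=0$. The bound $r\le(x-\lambda)^2/\max\{1,\lambda\}$ gives $0\le r_i\le C'L^2$ for a universal $C'$. Consequently,
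$$V:=\sum_i\sum_xP_{\lambda_i}r_i^2\lesssim L^2\sum_i\rho(\lambda_i).$$

On a long cell $I$, each $r_i$ is within $\delta$ of a polynomial of degree $L$. To see this, note that $\psi$ minus its tangent at $x_I$ is bounded by $1$ on the disk $|z-x_I|\le\sqrt{x_I}$. The cell lies in the concentric disk of radius $\sqrt{x_I}/L$, so Cauchy's estimates apply.

Fix a sign and $0<\gamma\le1/(C'L^2)$. Put
$$a_i=\pm\gamma r_i,\qquad T_1=\sum_iP_{\lambda_i}a_i,\qquad T_2=\sum_iP_{\lambda_i}a_i^2,\qquad g=\frac{T_1+T_2}{f_q+w}.$$
The function $g$ is supported on $\mathcal C_1$, and it is regular by Lemma 4(a,b).

Apply Lemma 5 with $\nu=G_R+G_0$. Since $e^a\le1+a+a^2$ for $|a|\le1$, we have $B\le f_R+T_1+T_2$. By (5), $\log(B/f_\nu)\le g+\delta$ on $\mathcal C_1$. Off $\mathcal C_1$ we have $B=f_R\le f_\nu$. If $i\notin R$ and $g(Y_i)\ne0$, then $Y_i$ is far from $\lambda_i$. Therefore
$$\sum_i\langle a_i(Y_i)\rangle\le\sum_x\varphi g+O(\Gamma)=\sum_x(T_1+T_2)+\sum_xhg+\sum_x(\varphi-f_p)g+O(\Gamma).$$

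Here $\sum_xT_2=\gamma^2V$. Both $T_1^2$ and $T_2^2$ are at most $f_qT_2$, so $\sum(f_q+w)g^2\le4\gamma^2V$. By (9), $F\lesssim f_q+w+h^2/F$. Since $E_1\lesssim\Gamma$, it follows that $\sum Fg^2\lesssim\gamma^2V+\Gamma$. Cauchy–Schwarz and (6) now bound $|\sum hg|$ and $|\sum(\varphi-f_p)g|$ by $O(\Gamma+\gamma^2V)$. Using both signs,
$$\Big|\sum_i\Big(\langle r_i(Y_i)\rangle-\sum_xP_{\lambda_i}r_i\Big)\Big|\lesssim\frac\Gamma\gamma+\gamma V.$$
Choose $\gamma=\min\{1/(C'L^2),\sqrt{\Gamma/V}\}$. By (4), replacing $r_i$ with $r(\cdot,\lambda_i)$ for $i\in S$ costs $O(1+b)$. This proves (c). ∎

## 6 Sample optimality of PML

### 6.1 From local guarantees to properties

Let $k\ge k_0$ and $M\ge1$, and let $\Gamma$ belong to the interval $J=[0,\sqrt M]$. We record three consequences of Theorem 3.

**Expected profiles.** Since $\sum_xh=0$, we have $\|h\|_1\le2\sum_{x\ge1}|h|$. Also $\sum_{1\le x\le M}F\lesssim\min\{k,n\}+\Gamma$ and $\sum_{x>M}|h|\le2n/M$. Theorem 3(a) and Cauchy–Schwarz give
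$$\|h\|_1\lesssim\Gamma+\sqrt{\Gamma\min\{k,n\}}+n/M.\tag{12}$$

**Exponential sums.** Define
$$\Phi(s)=\sum_i\big(e^{-s\lambda_i}-e^{-s\mu_i}\big)=-\sum_xh(x)(1-s)^x.$$
Then $|\Phi(s)|\le\|h\|_1$ on the disk $|s-1|\le1$. For $\operatorname{Re}s>0$ we have $|\Phi(s)|\le2k$ and $|\Phi(s)/(1+s)|\le2n$. The substitution $\zeta=1/s$ turns the disk into the half-plane $\operatorname{Re}\zeta\ge1/2$. The three-lines theorem on $0<\operatorname{Re}\zeta\le1/2$ gives, for real $s\ge2$,
$$|\Phi(s)|\le2k\Big(\frac{\|h\|_1}{2k}\Big)^{2/s},\qquad|\Phi(s)|\le2n(1+s)\Big(\frac{\|h\|_1}{2n}\Big)^{2/s}.\tag{13}$$

**Smoothed properties.** Let $\psi$ be admissible. Put $K=\max_{[0,n]}|\psi'|$ and $\bar\psi(\lambda)=\psi(\lambda)+\rho(\lambda)=\mathbb E\,\psi(\mathrm{Poi}(\lambda))$.

**Lemma 6.**
$$\begin{aligned}\mathbb E\Big|\sum_i\bar\psi(\lambda_i)-\sum_i\bar\psi(\mu_i)\Big|\lesssim{}&(1+K)\sqrt{n(1+b)}\\&+\mathbb E\Big[L^2\Gamma+L\Big(\Gamma\sum_i\rho(\lambda_i)\Big)^{1/2}+\sum_{i:\lambda_i>M}\big(\langle r(Y_i,\lambda_i)\rangle+\rho(\lambda_i)\big)\Big].\end{aligned}$$

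*Proof.* We have the two identities
$$\sum_i\psi(N_i)-\sum_i\bar\psi(\lambda_i)=\sum_i\psi'(\lambda_i)(\bar y_i-\lambda_i)+\sum_i\big(\langle r(Y_i,\lambda_i)\rangle-\rho(\lambda_i)\big),$$
$$\sum_i\psi(N_i)-\sum_i\bar\psi(\mu_i)=\sum_i\psi'(\mu_i)(N_i-\mu_i)+\sum_i\big(r(N_i,\mu_i)-\rho(\mu_i)\big).$$
Bound the first by Lemma 1 and Theorem 3(c). In the second, the linear part has standard deviation at most $K\sqrt n$. The light remainders contribute $O(\sqrt n)$, by Lemma 3 and $\mathbb E\,r(X_i,\mu_i)^2\le4\mu_i$. A symbol that is not light contributes at most $2$ in expectation. ∎

Appendices A and B derive Theorem 2 from these estimates.

### 6.2 Proof of Corollary 1

For entropy and distance to uniformity, apply Markov's inequality to Theorem 2 and compare with the lower bounds in Section 1.2.

For coverage, the bound in Section 1.2 and monotonicity in $\varepsilon$ give the first term of
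$$C^*(\varepsilon)\gtrsim\frac m{\log m}\min\Big\{\log\frac1\varepsilon,\log m\Big\}+\frac1{\varepsilon^2}.$$
For the second term, give one symbol mass $1/2$ or $1/2+5\varepsilon$, and spread the rest uniformly over sufficiently many symbols. The two values of $S_m/m$ differ by more than $2\varepsilon$, while the relative entropy is $O(\varepsilon^2)$.

Let $n$ be a large constant multiple of this lower bound. For bounded $m$, the second coverage bound in Theorem 2 is $O(n^{-1/2})$, which suffices. For large $m$ there are three cases.

- Suppose $\varepsilon\ge m^{-0.1}$. If $n\le2m$, the first coverage bound is at most $\varepsilon/3$, because $n\ge\sqrt m$. If $n>2m$, the second bound is $O(n^{-1/2}\log^{30}n)\le\varepsilon/3$.
- Suppose $m^{-1/2}\log^{60}m\le\varepsilon<m^{-0.1}$. Then $2m\le n\lesssim m$, and the second bound suffices.
- Suppose $\varepsilon\le m^{-1/2}\log^{-60}m$. Then $n\ge m\log^{120}m$, so $(m/n)^{1/4}\log^{30}n\lesssim1$ and the error is $O(n^{-1/2})$.

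Inside the window, use the sample size required at its lower endpoint. ∎

## 7 Discussion and future directions

Together with [CSS19], our results prove the conjecture of [ADOS17] in full for three of its four properties. This is consistent with [Han21], whose lower bound concerns the worst property in the whole Lipschitz class.

For support coverage we fall short of the full conjecture. The missing statement is that the normalized error is $O(n^{-1/2})$, with no logarithmic factor, when $m$ lies between $n/\mathrm{polylog}\,n$ and a small constant times $n$. Our method does not give this, because $\Gamma$ is polylogarithmic even for a window of constant length. It would also be interesting to characterize the Lipschitz properties for which PML is optimal at every accuracy.

## References

[ACSS21] N. Anari, M. Charikar, K. Shiragur, A. Sidford. The Bethe and Sinkhorn permanents of low rank matrices and implications for profile maximum likelihood. COLT 2021.

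[ADOS17] J. Acharya, H. Das, A. Orlitsky, A. T. Suresh. A unified maximum likelihood approach for optimal distribution property estimation. arXiv, November 2016; conference version in ICML 2017.

[AR19] N. Anari, A. Rezaei. A tight analysis of Bethe approximation for permanent. FOCS 2019. arXiv:1811.02933.

[CJKL22] C. Canonne, A. Jain, G. Kamath, J. Li. The price of tolerance in distribution testing. COLT 2022. arXiv:2106.13414.

[CSS19] M. Charikar, K. Shiragur, A. Sidford. A general framework for symmetric property estimation. NeurIPS 2019. arXiv:2003.00844.

[Han21] Y. Han. On the high accuracy limitation of adaptive property estimation. AISTATS 2021. arXiv:2008.11964.

[HJW18] Y. Han, J. Jiao, T. Weissman. Local moment matching: a unified methodology for symmetric functional estimation and distribution estimation under Wasserstein distance. COLT 2018.

[HN24] Y. Han, J. Niles-Weed. Approximate independence of permutation mixtures. Preprint, 2024.

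[HO19] Y. Hao, A. Orlitsky. The broad optimality of profile maximum likelihood. NeurIPS 2019. arXiv:1906.03794.

[HS21] Y. Han, K. Shiragur. On the competitive analysis and high accuracy optimality of profile maximum likelihood. SODA 2021. arXiv:2004.03166.

[JHW18] J. Jiao, Y. Han, T. Weissman. Minimax estimation of the $L_1$ distance. IEEE Trans. Inf. Theory, 2018.

[JVHW15] J. Jiao, K. Venkat, Y. Han, T. Weissman. Minimax estimation of functionals of discrete distributions. IEEE Trans. Inf. Theory, 2015.

[MY25] Y. Ma, P. Yang. Nonparametric inference on unlabeled histograms. arXiv:2511.05077.

[OSSVZ04] A. Orlitsky, Sajama, N. Santhanam, K. Viswanathan, J. Zhang. Algorithms for modeling distributions over large alphabets. ISIT 2004.

[OSVZ04] A. Orlitsky, N. Santhanam, K. Viswanathan, J. Zhang. On modeling profiles instead of values. UAI 2004.

[OSW16] A. Orlitsky, A. T. Suresh, Y. Wu. Optimal prediction of the number of unseen species. PNAS, 2016.

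[PW19] Y. Polyanskiy, Y. Wu. Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. Preprint, 2019.

[Rad97] J. Radhakrishnan. An entropy proof of Bregman's theorem. J. Combin. Theory Ser. A, 1997.

[vdG00] S. van de Geer. *Empirical Processes in M-Estimation.* Cambridge University Press, 2000.

[VV11] G. Valiant, P. Valiant. The power of linear estimators. FOCS 2011.

[Wid71] K.-O. Widman. Hölder continuity of solutions of elliptic systems. Manuscripta Math., 1971.

[WY16] Y. Wu, P. Yang. Minimax rates of entropy estimation on large alphabets via best polynomial approximation. IEEE Trans. Inf. Theory, 2016. arXiv:1407.0381.

## A Support coverage

The normalized error is at most $1$, so we may assume that $n$ is large and $m\le n^2$. Put $t=m/n$.

### A.1 Reduction to a finite alphabet

Let $k=n^5$, and map the symbols independently and uniformly into $[k]$. Merging symbols in this way decreases $S_m$, by at most $m^2/(2k)$ on average. For any fixed sample, the probability that two of its distinct symbols are merged is at most $n^2/(2k)$.

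By Markov's inequality, for each profile $\varphi$ some map takes the corresponding $q$ to a distribution $q'\in\Delta_k$ with
$$q'(\varphi)\ge q(\varphi)/2,\qquad|S_m(q')-S_m(q)|\le2m^2/k.$$
Thus $q'$ is a $(b+1)$-PML over $\Delta_k$. Likewise, some $p'\in\Delta_k$ satisfies $|S_m(p')-S_m(p)|\le2m^2/k$ and has a profile law within total variation $2n^2/k$ of that of $p$.

Passing to $p'$ and $q'$ changes the normalized risk by $O(n^{-3})$. We may therefore work in $\Delta_k$, with $b+1$ in place of $b$ and with $L\asymp\log^2n$.

### A.2 Proof of the coverage bounds

Let $\Psi(\lambda)=e^{-t\lambda}-(1-\lambda/n)^m$. Then
$$S_m(q)-S_m(p)=-\Phi(t)+\sum_i\Psi(\lambda_i)-\sum_i\Psi(\mu_i).$$
On $[0,n]$ we have $|\Psi'|\le t$. With $v=\lambda/n$,
$$n^2\Psi''(\lambda)=m^2e^{-mv}-m(m-1)(1-v)^{m-2}=O(m).$$
This is clear for $m\le2$, and for $m\ge3$ it follows from $e^{-mv}-(1-v)^{m-2}=O(1/m)$. By Lemma 2, the $\Psi$ terms contribute $O(m\sqrt{(1+b)/n})$, which is within both claimed bounds. It remains to estimate $\mathbb E|\Phi(t)|/m$.

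**Case 1: $t\ge1/2$.** Take $M=n$. Then $\mathbb E\Gamma\lesssim n^{0.9}$, and (12) gives $\mathbb E\|h\|_1\lesssim n^{0.95}$. For $t\le2$ this yields $\mathbb E|\Phi(t)|/m\lesssim n^{-0.05}$. For $t\ge2$, the second bound in (13) and Jensen's inequality yield $O(n^{-0.1/t})$. Both bounds are $O(n^{-0.02/t})$.

**Case 2: $t\le n^{-2/3}$.** Lemma 2, applied to $e^{-t\lambda}$, gives
$$\mathbb E|\Phi(t)|/m\lesssim\sqrt{(1+b)/n}+t\log n\lesssim\sqrt{(1+b)/n}.$$

**Case 3: $n^{-2/3}\le t\le1/2$.** Let $s=-\log(1-t)\in[t,2t]$ and $\psi(x)=e^{-sx}/s$. This function is admissible, and
$$K\le1,\qquad\bar\psi(\lambda)=e^{-t\lambda}/s,\qquad\rho(\lambda)\le s\lambda/2.$$
Take $M=100L/t$, so that $\mathbb E\Gamma\lesssim b+L^{13}t^{-1/2}$.

If $\lambda>M$ and $x$ is near $\lambda$, then $x\ge\lambda/2$, and hence $r(x,\lambda)\lesssim Ls\lambda e^{-s\lambda/2}\le\delta$. Together with (4), this bounds the last sum in Lemma 6 by $O(1+b)$. That lemma now gives
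$$\frac{\mathbb E|\Phi(t)|}m\lesssim\sqrt{\frac{1+b}n}+\frac{L^2\,\mathbb E\Gamma}n+L\sqrt{\frac{t\,\mathbb E\Gamma}n}\lesssim\sqrt{\frac{1+b}n}\,\big(1+L^{15}t^{1/4}\big).$$
The last step uses $b\lesssim n^{0.9}$ and $t^{-1/2}\le t^{1/4}\sqrt n$. ∎

## B Entropy and distance to uniformity

### B.1 Entropy

**Case 1: $n>k^2$ or $k<k_0$.** Here $k\lesssim\sqrt n$. Let $\hat p=N/n$ and $\bar q=\bar y/n$. By convexity and Lemma 1,
$$0\le n\big(H(\bar q)-H(\hat p)\big)=\sum_i\langle d_i\rangle-\sum_id(\bar y_i,\lambda_i)\le2k\log k+b+2.$$

Every nonnegative vector $z\in\mathbb R^k$ with $\sum z_i\le1$ satisfies $\sum z_i(1+|\log z_i|)^2\lesssim\log^2k$. To see this, split the sum according to whether $z_i\ge k^{-2}$. This bounds the gradient of $H$ as a function of $(\sqrt{z_i})_i$, so $H$ is $O(\log k)$-Lipschitz on the nonnegative part of the Euclidean unit ball. By (1) and Lemma 1,
$$|H(q)-H(\bar q)|\lesssim\log k\,\sqrt{b/n}.$$

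Finally, $H(\hat p)-H(p)=-\sum_i(\hat p_i-p_i)\log p_i-\mathrm{KL}(\hat p\|p)$. The first term is centered with variance $O(\log^2k/n)$, and the relative entropy has mean at most $k/n$. The three estimates sum to $O(\log k\sqrt{(1+b)/n})$.

**Case 2: $n\le k^2$ and $k\ge k_0$.** Take $M=k^{1.2}$. Then $\mathbb E\Gamma\lesssim k^{0.9}$, and (12) gives $\mathbb E\|h\|_1\lesssim k^{0.95}$.

We use the identity
$$x\log x=\int_0^\infty\frac{e^{-sx}-1+x(1-e^{-s})}{s^2}\,ds.$$
It holds because both sides vanish at $0$ and $1$ and have second derivative $1/x$. Since $\sum\lambda_i=\sum\mu_i=n$, it implies
$$n\big(H(p)-H(q)\big)=\int_0^\infty\frac{\Phi(s)}{s^2}\,ds.$$

The range $1\le s\le2$ contributes at most $\|h\|_1$. By (13) and Jensen's inequality, the range $s\ge2$ contributes in expectation at most a constant times
$$\int_2^\infty k^{1-0.1/s}\,\frac{ds}{s^2}\le\frac{10k}{\log k}.$$

The range $s\le1$ contributes $\sum\psi(\lambda_i)-\sum\psi(\mu_i)$, where
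$$\psi(x)=\int_0^1\frac{e^{-sx}-1+sx}{s^2}\,ds.$$
This function is admissible, since $\psi''(z)=\int_0^1e^{-sz}\,ds$. Also $K\le1+\log n\lesssim\log k$. We write $\psi=\bar\psi-\rho$ and treat the two parts in turn.

At most $n/M\le k^{0.8}$ indices have $\lambda_i>M$. Since $r\le d$ and $\rho\le1$, Lemma 1 bounds the last sum in Lemma 6 by $O(k^{0.8}\log k+b)$. Hence
$$\mathbb E\Big|\sum_i\bar\psi(\lambda_i)-\sum_i\bar\psi(\mu_i)\Big|\lesssim\log k\,\sqrt{n(1+b)}+k^{0.96}.$$

For the other part, $\rho(\lambda)=\sum_xP_\lambda(x)\tilde\rho(x)$, where
$$0\le\tilde\rho(x):=\int_0^1\frac{e^{-sx}-(1-s)^x}{s^2}\,ds\le\frac x2\int_0^1e^{-s(x-1)}\,ds\le\frac e2.$$
So $|\sum\rho(\lambda_i)-\sum\rho(\mu_i)|\lesssim\|h\|_1$. Adding all the contributions and dividing by $n$ proves the entropy bound. ∎

### B.2 Distance to uniformity

We may assume $n\ge k/\log k$, since the error is at most $2$. Put $a=n/k$. We must show that
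$$\mathbb E\Big|\int|\lambda-a|\,d(G_p-G_q)(\lambda)\Big|\lesssim\sqrt{nk/\log k}.$$

Let $W=\sqrt a\log^2k$. Write $|\lambda-a|=\Psi_1(\lambda)+\Psi_2(\lambda)$, where
$$\Psi_2(\lambda)=-\frac{(W-|\lambda-a|)_+^2}{2W}.$$
Then $|\Psi_1'|\le1$ and $\Psi_1'$ is $(1/W)$-Lipschitz. By Lemma 2, the contribution of $\Psi_1$ is at most a constant times
$$\sqrt{n(1+b)}+\frac{n\log k}W\lesssim\sqrt{nk/\log k}.$$
If $k<k_0$, the contribution of $\Psi_2$ is at most $kW\lesssim\sqrt{nk/\log k}$. So assume $k\ge k_0$.

The function $\Psi_2$ vanishes unless $|\sqrt\lambda-\sqrt a|\le\log^2k$. Apply Theorem 3(b) to this interval, and put $\nu=\chi(G_p-G_q)$. Then
$$\int\Psi_2\,d(G_p-G_q)=\int\Psi_2\,d\nu,\qquad\mathbb E\|f_\nu\|_1\lesssim k^{0.96}.$$

We next bound the Fourier transform of $\nu$ on the square-root scale. Let $X\sim\mathrm{Poi}(\lambda)$ and, given $X$, let $U\sim\mathrm{Gamma}(X+\frac12,1)$. By the Poisson representation of the noncentral chi-square law, $\sqrt U$ is distributed as $|\sqrt\lambda+\mathcal N(0,\frac12)|$. Hence $\mathbb E\cos(\omega\sqrt U)=e^{-\omega^2/4}\cos(\omega\sqrt\lambda)$. The conditional expectation of $\cos(\omega\sqrt U)$ given $X$ is bounded by $1$ and does not depend on $\lambda$. Therefore
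$$\Big|\int\cos(\omega\sqrt\lambda)\,d\nu(\lambda)\Big|\le e^{\omega^2/4}\|f_\nu\|_1.\tag{14}$$

Let $\Theta(\theta)=\Psi_2(\theta^2)$ for $\theta\in\mathbb R$. This function is even, and $\|\Theta\|_{L^1}\lesssim W\log^2k$. Since $\Psi_2$ is $1$-Lipschitz, $|\Theta(\theta+v)-\Theta(\theta)|\le2|\theta v|+v^2$.

Fix an even Schwartz function $\kappa$ of integral $1$ whose Fourier transform is supported in $[-1,1]$. Put $\Omega=0.2\sqrt{\log k}$, and let $\Theta_\Omega$ be the convolution of $\Theta$ with $\Omega\kappa(\Omega\,\cdot)$. Then $|\Theta-\Theta_\Omega|(\theta)\lesssim|\theta|/\Omega+\Omega^{-2}$. Both $\sum\sqrt{\lambda_i}$ and $\sum\sqrt{\mu_i}$ are at most $\sqrt{nk}$, so
$$\Big|\int(\Theta-\Theta_\Omega)(\sqrt\lambda)\,d\nu\Big|\lesssim\frac{\sqrt{nk}}\Omega+\frac k{\Omega^2}\lesssim\sqrt{nk/\log k}.$$
By Fourier inversion and (14),
$$\mathbb E\Big|\int\Theta_\Omega(\sqrt\lambda)\,d\nu\Big|\lesssim\Omega\,\|\Theta\|_{L^1}\,e^{\Omega^2/4}\,k^{0.96}\lesssim\sqrt a\,k^{0.97}\log^{4.5}k\lesssim\sqrt{nk/\log k}.$$
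This proves the bound for distance to uniformity. ∎

## C Proof of Lemma 4

For $x\in I$ and $\lambda>0$, put $\tau=(x-x_I)/\ell_I\in[0,1]$ and $\xi=\ell_I\log(\lambda/x_I)$. Then
$$\frac{P_\lambda(x)}{w(x)}=e^{\tau\xi-d(x_I,\lambda)}.$$
If $\lambda$ is near a point of $I$, then $|\xi|\le4(\sqrt L+1)/L\le1$. This proves the first claim in (b). By (3), it also shows that on $I$ the function $u_\nu$ is within $\delta$ of
$$U(\tau)=\int_{|\xi|\le1}e^{\tau\xi-d(x_I,\lambda)}\,d\nu(\lambda).$$

**(a)** Let $Q$ be the Taylor polynomial of $U$ at $0$ of degree $2L$. For $0\le j\le L$ we have $|U^{(j)}-Q^{(j)}|\le2ek/L!\le\delta$ on $[0,1]$. The case $j=0$ proves (a).

**(b)** If $\nu\ge0$, then $U\ge0$ and $U$ varies on $[0,1]$ by a factor of at most $e$. So $1+u_\nu$ varies on $I$ by a bounded factor. Let $m_I=\max_I(1+u_\nu)$. Then $y=1-(1+u_\nu)/m_I$ lies in $[0,1-c]$, and $m_I^{-1}\sum_{j<L}y^j$ is within $\delta$ of $1/(1+u_\nu)$. Replacing $u_\nu$ by $Q$ in this sum costs another $\delta$ and gives a polynomial of degree at most $2L^2$.

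**(c)** Let $Q_*=\max_{[0,1]}|Q|$. Markov's inequality for polynomials gives $|Q^{(j)}|\le(8L^2)^jQ_*$ on $[0,1]$. In particular, $|Q|\ge Q_*/2$ on a subinterval of length $1/(16L^2)$. Since $\ell_I\ge L^3$, this subinterval contains at least $c|I|/L^2$ of the grid points $\tau$. This proves (c), and it also shows that $Q_*\le2\max_I|u_\nu|+\delta$.

**(d)** Let $\zeta$ be a standard normal variable, and put $\chi_0(\theta)=\Pr(\theta+L^4\zeta\in J^{2D})$. This function extends to an entire function with
$$|\chi_0(\theta)|\le\exp\big((\operatorname{Im}\theta)^2/(2L^8)\big).$$
On the real line it is within $\delta$ of $1$ on $J^D$, and within $\delta$ of $0$ off $J^{3D}$. Define $\chi(\lambda)$ to be $1$ for $\sqrt\lambda\in J^D$, to be $0$ for $\sqrt\lambda\notin J^{3D}$, and to be $\chi_0(\sqrt\lambda)$ otherwise.

We have $\sqrt\lambda=\sqrt{x_I}\,e^{\xi/(2\ell_I)}$. For complex $|\xi|\le16L^2$, the imaginary part of this expression is $O(L^3)$. So $\xi\mapsto\chi_0(\sqrt{x_I}\,e^{\xi/(2\ell_I)})$ is bounded by $2$ on that disk, and its Taylor coefficients satisfy $|c_j|\le2(16L^2)^{-j}$. Expanding under the integral shows that, on $I$, the function $u_{\chi\nu}$ is within $\delta$ of $\sum_{j\le L}c_jU^{(j)}(\tau)$. Hence
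$$\max_I|u_{\chi\nu}|\le\sum_{j\le L}2(16L^2)^{-j}(8L^2)^jQ_*+\delta\le4Q_*+\delta\lesssim\max_I|u_\nu|+\delta.\qquad∎$$
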